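\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{problem}{Extension Problem}
\theoremstyle{definition}
\newtheorem{npar}[thm]{}
\newcommand{\G}{\varGamma}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pif}{\pi_1^{\mathrm{free}}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\title{Cartan connections near orbits of dimension at most two:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trentinaglia determined when a multiplicative connection on a source-proper Lie
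groupoid can be extended across the orbits of dimension at most two. We give a
short, self-contained proof of his theorem that covers non-regular groupoids as
well. It uses one spectral projection, a barycenter in an affine space, and the
Euler class of the two-sphere. It needs neither a linearization theorem nor an
iteration scheme. The same argument gives his results on homotopies between
multiplicative connections.
\end{abstract}

\tableofcontents

\section*{Introduction}

Consider two Lie groupoids over the two-sphere: the action groupoid
$\SO(3)\ltimes S^2$ and the pair groupoid $S^2\times S^2$. The first carries a
multiplicative (or \emph{Cartan}) connection and the second does not. The
reason can be seen on a single source fiber. A multiplicative connection lets
each arrow $g$ carry vectors tangent to the orbit $O$ from $sg$ to $tg$, and so
it trivializes $t^*TO$ over the source fiber. For the action groupoid that fiber
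is the oriented frame bundle of $S^2$, over which $TS^2$ does become trivial.
For the pair groupoid it is $S^2$ itself. We shall see that, under suitable
hypotheses, this is the only obstruction that orbits of dimension at most two
present to the following problem.

\begin{problem}
A multiplicative connection is given on a source-proper Lie groupoid near the
closure of an invariant open set $U$. Across which orbits can its restriction
over $U$ be prolonged?
\end{problem}

The answer in dimension at most two is Theorem~6.2 of Trentinaglia's paper
\cite{T15}, restated below as Theorem~\ref{thm:main}. His proof has two parts.
For regular groupoids, \cite{T15} builds an infinite-dimensional orbibundle of
representations, trivializes it locally by Weinstein's linearization theorem
\cite{W}, contracts its fibers equivariantly, and decides which isotropy
representations occur by means of the structure theory of compact groups. The
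general case is reduced to the regular one in \cite{T14}, and again in
\cite{T22}, by a recursive averaging process that is shown to converge in the
$C^\infty$ topology.

The present proof replaces both parts. In \S\ref{sec:1} a spectral projection
takes the place of the recursion. In \S\ref{sec:2} we observe that orthogonal
representations of rank at most two are the invariant sections of a bundle of
\emph{affine} spaces, so that they can be found by gluing and averaging. In
\S\ref{sec:3} the four homotopical conditions of the theorem are identified with
the vanishing of one Euler class. The theorem follows in \S\ref{sec:4}. We end
by deducing the two homotopy statements \cite[6.4, 6.5]{T15}.

Several ideas are borrowed. The induction on the dimension of the orbits comes
from \cite{T14,T15}. So do formulas \eqref{eq:theta} and \eqref{eq:eta}, which
are variants of the averaging operator and of the lifting of longitudinal
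representations found there. Proposition~\ref{prop:correct} is, as a statement,
essentially the source-proper case of \cite[Theorem~2.2]{T22}. The method of
Lemma~\ref{lem:riesz}, functional calculus in the regular representation, was
used for compact groups by de la Harpe and Karoubi \cite{HK}; the extension of
their result to groupoids in \cite{T24} proceeds by iteration instead.
Logarithms of rotations appear in \cite[\S5]{T15}, where they contract a gauge
group. Finding a fixed point as a barycenter is the usual argument for the
vanishing of the cohomology of a proper groupoid \cite{C}. No result of these
papers is assumed. We rely only on textbook material: Ehresmann's fibration
theorem, Riesz projections, and basic algebraic topology, including the
classification of surfaces and the vanishing of $\pi_2$ for compact Lie groups
\cite[\S V.7]{BtD}.

Throughout, $\G\tto M$ is a Hausdorff Lie groupoid whose source map $s$ is
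proper. We write $\G^x=s^{-1}(x)$ and $\G_x=t^{-1}(x)$, and $O_x$ for the orbit
of $x$. The Lie algebroid is $A=\ker ds|_M$, with anchor $\rho=dt|_A$, and
$\varLambda_x=\rho(A_x)=T_xO_x$. The sets $M_q$ and $M_{\le q}$ consist of the
points whose orbit has dimension $q$, respectively at most $q$. They are
invariant, and $M_{\le q}$ is closed. For an invariant set $Z$, ``over $Z$''
means ``on the arrows with ends in $Z$''.

A \emph{pseudo-representation} on a vector bundle $E$ is a smooth family of
linear maps $\lambda(g):E_{sg}\to E_{tg}$. It is a \emph{representation} if it
respects units and products. A \emph{connection} is a smooth family of linear
right inverses $\eta_g:T_{sg}M\to T_g\G$ to $ds$, and its \emph{effect} is the
pseudo-representation $\lambda(g)=dt\circ\eta_g$ on $TM$. The connection is
\emph{multiplicative} if $\eta_{1_x}$ is the differential of the unit map and
\[
 \eta_{g'g}(v)=\eta_{g'}(\lambda(g)v)\cdot\eta_g(v)
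\]
in the tangent groupoid $T\G\tto TM$. Its effect is then a representation.

\section{The correction of connections}\label{sec:1}

\begin{npar}\label{par:basic}
We shall use four elementary facts.

(i) By Ehresmann's theorem, $s$ and $t$ are trivial fibrations over small balls.
A vector bundle over the preimage of such a ball is pulled back from one fiber.

(ii) An open set $W$ containing an invariant set $Z$ contains an invariant open
neighborhood of $Z$, namely $M\smallsetminus s(t^{-1}(M\smallsetminus W))$. This
set is open because $s$ is a closed map.

(iii) The fibers $\G_x$ carry a smooth family of probability densities $dk$
that is invariant under left translations. To get one, left translate a positive
density on $\ker dt|_M$ and divide by the total mass, which is constant on
orbits.

(iv) Two vectors in $T_g\G$ with the same source differ by a right translate
$a\cdot0_g$ with $a\in A_{tg}$, so their targets agree modulo
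$\varLambda_{tg}$. For $a\in A_{sg}$, the vector $0_g\cdot a^{-1}$ has source
$\rho a$ and target $0$. It follows that the effect of any connection maps
$\varLambda_{sg}$ into $\varLambda_{tg}$, and that the induced maps between the
quotients $T_xM/\varLambda_x$ are independent of the connection and respect
units and products. They form the \emph{normal representation}.
\end{npar}

\begin{lem}\label{lem:riesz}
Let $\lambda$ be a pseudo-representation on $E$ which is a representation over
an invariant set $Z$. Over some invariant open neighborhood of $Z$ there is a
representation $\alpha$ on $E$ that equals $\lambda$ over $Z$.
\end{lem}

\begin{proof}
Let $\mathscr B_x$ be the Banach space of continuous sections of $s^*E$ over
$\G_x$. An arrow $g:x\to y$ maps $\mathscr B_x$ onto $\mathscr B_y$ by
$(g\xi)(k)=\xi(g^{-1}k)$. By invariance of the densities, these maps intertwine
the operators
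\[
 (\mathsf T_x\xi)(k)=\int_{\G_x}\lambda(k^{-1}h)\,\xi(h)\,dh .
\]
For $x\in Z$ we have $\lambda(k^{-1}h)=\lambda(k)^{-1}\lambda(h)$, so
$\mathsf T_x$ is a projection onto the space of sections
$k\mapsto\lambda(k)^{-1}v$, $v\in E_x$.

Whenever the spectrum of $\mathsf T_x$ misses the circle $|z-1|=\frac12$, form
the Riesz projection
\[
 \varPi_x=\frac1{2\pi i}\oint(z-\mathsf T_x)^{-1}dz=\mathsf T_xQ_x,
 \qquad
 Q_x=\frac1{2\pi i}\oint z^{-1}(z-\mathsf T_x)^{-1}dz .
\]
Both integrals are real operators. The factorization holds because
$\mathsf T(z-\mathsf T)^{-1}=z(z-\mathsf T)^{-1}-1$ and $0$ lies outside the
circle. Let $F_x$ be the range of $\varPi_x$. Let $W$ be the set of those $x$
for which $\varPi_x$ is defined and evaluation at $1_x$ is an isomorphism
$F_x\to E_x$, and write $v\mapsto\xi_v$ for the inverse isomorphism. For
$x\in Z$ we have $\varPi_x=\mathsf T_x$, so $Z\subset W$ and
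$\xi_v(k)=\lambda(k)^{-1}v$ there.

We claim that $W$ is open and that $\xi_v(k)$ is smooth in $(v,k)$. Near
$x_0\in W$, use \ref{par:basic}(i) to identify all the $\mathscr B_x$ with one
space. Then $\mathsf T_x$ is an integral operator whose kernel is smooth in
$(x,k,h)$. Hence $Q_x$ and $\varPi_x$ are defined near $x_0$ and are smooth in
$x$ for the operator norm. Nearby projections have the same rank, so $\varPi_x$
takes a basis $(\xi_j)$ of $F_{x_0}$ to a basis of $F_x$. The values
$(\varPi_x\xi_j)(k)=(\mathsf T_xQ_x\xi_j)(k)$ are smooth in $(x,k)$ because the
kernel is. At $k=1_x$ they form a basis of $E_x$ for $x=x_0$, hence for nearby
$x$. This proves the claim.

Shrink $W$ to an invariant open neighborhood of $Z$. Each $g:x\to y$ over $W$
maps $F_x$ onto $F_y$. Transporting this action to $E$ gives the smooth
representation $\alpha(g)v=\xi_v(g^{-1})$, which equals $\lambda$ over $Z$.
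\end{proof}

\begin{prop}\label{prop:correct}
Let $\eta$ be a connection whose effect $\lambda$ is a representation over an
invariant set $Z$. Over some invariant open neighborhood of $Z$ there is a
multiplicative connection that equals $\eta$ over every invariant subset of $Z$
over which $\eta$ is multiplicative.
\end{prop}

\begin{proof}
Apply the lemma to $\lambda$, and work over the domain of the resulting
representation $\alpha$ on $TM$. For $g:x\to y$ and $v\in T_xM$, put
$v_k=\alpha(k)^{-1}v$ and
\begin{equation}\label{eq:theta}
 \varTheta_g(v)=\int_{\G_x}\eta_{gk}(v_k)\cdot\eta_k(v_k)^{-1}\,dk\in T_g\G,
 \qquad
 S_xv=\int_{\G_x}\lambda(k)v_k\,dk .
\end{equation}
The vector $\varTheta_g(v)$ has source $S_xv$, and $\varTheta_{1_x}(v)$ is the
unit at $S_xv$. Since $(\alpha(g)v)_{gk}=v_k$, translation by $g$ shows that the
target of $\varTheta_g(v)$ is $S_y\alpha(g)v$, and that
\[
 \varTheta_{g'}(\alpha(g)v)
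 =\int_{\G_x}\eta_{g'gk}(v_k)\cdot\eta_{gk}(v_k)^{-1}\,dk .
\]
For each $k$, this integrand times that of $\varTheta_g(v)$ is the integrand of
$\varTheta_{g'g}(v)$. Multiplication is a linear map on the composable pairs in
$T_{g'}\G\times T_g\G$, so
\[
 \varTheta_{g'}(\alpha(g)v)\cdot\varTheta_g(v)=\varTheta_{g'g}(v).
\]
On $Z$ we have $S=\id$, so $S$ is invertible on an invariant open neighborhood
of $Z$. There the identities just proved say that $\varTheta_g\circ S_{sg}^{-1}$
is a multiplicative connection. Over an invariant subset of $Z$ where $\eta$ is
multiplicative, the first integrand in \eqref{eq:theta} is constantly
$\eta_g(v)$.
\end{proof}

\section{The affine bundle of framings}\label{sec:2}

For $q\le2$, let $(\mathrm H_q)$ denote the following hypothesis on the source
fibers of $\G$. For $q=0$ nothing is required. For $q=1$ they are connected. For
$q=2$ they are connected and have finite fundamental groups.

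\begin{prop}\label{prop:rep}
Assume $(\mathrm H_q)$. Let $L\to M$ be a Euclidean vector bundle of rank $q$
such that $t^*L$ is trivial over each source fiber. Let $V_1,V_2$ be invariant
open sets with $\overline{V_1}\subset V_2$, and let $\beta$ be an orthogonal
representation on $L$ over $V_2$. Then some orthogonal representation of $\G$ on
$L$ equals $\beta$ over $V_1$.
\end{prop}

\begin{proof}
By a \emph{framing} at $x$ we mean a smooth family of isometries
$\mu(g):L_x\to L_{tg}$, $g\in\G^x$, with $\mu(1_x)=\id$. By assumption, the set
$\mathscr A_x$ of framings at $x$ is not empty.

\emph{Each $\mathscr A_x$ is an affine space.} The ratio $\mu^{-1}\mu'$ of two
framings takes values in $\SO(L_x)$, which is a point or a circle. By
$(\mathrm H_q)$ it equals $e^c$ for exactly one smooth map
$c:\G^x\to\mathfrak{so}(L_x)$ with $c(1_x)=0$. As $\SO(L_x)$ is abelian, the
vector space of these maps acts freely and transitively on $\mathscr A_x$ by
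$\mu\mapsto\mu e^c$. Call a family of framings smooth if $\mu(g)$ is jointly
smooth in $g$ and the parameter. For two smooth families, $c$ is jointly smooth
too, being locally a lift of a smooth map defined on the product of a ball with
$\G^x$. Thus affine combinations and averages of smooth families are smooth.

\emph{The groupoid acts affinely.} For $k:y\to x$ and $\mu\in\mathscr A_y$,
define $k\mu\in\mathscr A_x$ by
\[
 (k\mu)(g)=\mu(gk)\,\mu(k)^{-1}.
\]
Then $1_y\mu=\mu$ and $k'(k\mu)=(k'k)\mu$. Moreover $k(\mu e^c)=(k\mu)e^{c'}$,
where
\[
 c'(g)=\mu(k)\bigl(c(gk)-c(k)\bigr)\mu(k)^{-1}.
\]
This expression is linear in $c$ and commutes with integration, so the action
preserves averages. A smooth section $x\mapsto\mu_x$ of $\mathscr A$ is
invariant precisely when $\mu(gk)=\mu(g)\mu(k)$, that is, when it is an
orthogonal representation.

\emph{There is an invariant section.} By \ref{par:basic}(i), both $s^*L$ and
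$t^*L$ are trivial over $s^{-1}(B)$ when $B$ is a small ball. Take an isometry
$\mu$ between them; then $\mu(g)\mu(1_{sg})^{-1}$ is a smooth section of
$\mathscr A$ over $B$. Cover $M$ by $V_2$ and by such balls disjoint from
$\overline{V_1}$. A partition of unity combines $\beta$ and these local sections
into a smooth global section $\mu$ that equals $\beta$ on $V_1$. The barycenter
\[
 \alpha_x=\int_{\G_x}k\mu_{sk}\,dk\in\mathscr A_x
\]
is a smooth section, and it is invariant because the densities are. For
$x\in V_1$ the integrand is constantly $\beta_x$.
\end{proof}

\section{The rank-two obstruction}\label{sec:3}

Fix $x\in M_2$ and put $P=\G^x$, $O=O_x$. The map $t:P\to O$ is a principal
bundle for the compact isotropy group $K$ at $x$, whose identity component we
call $K^0$. Its homotopy sequence reads
\[
 0\to\pi_2(P)\to\pi_2(O)\xrightarrow{\partial_2}\pi_1(K)\to\pi_1(P)
 \to\pi_1(O)\xrightarrow{\partial_1}\pi_0(K)\to\pi_0(P).
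\]
Let $\pif(K)$ be $\pi_1(K)$ modulo torsion, and let $F\subset\pif(K)$ be the
image of $\pi_2(O)$. The conditions of \cite{T15} at $x$ are these:
\begin{enumerate}
\item[(a)] $\pi_2(P)=0$.
\item[(b)] If $e\in\pif(K)$ and $\Z e\cap F\ne0$, then $2e\in F$.
\item[(c)] $\partial_1$ is bijective.
\item[(d)] Conjugation $c_g$ by any $g\in K\smallsetminus K^0$ induces $-\id$ on
$\pif(K)$.
\end{enumerate}

\begin{lem}\label{lem:euler}
Suppose that $P$ is connected with finite fundamental group. Then $t^*TO$ is
trivial over $P$ if and only if {\rm(a)--(d)} hold.
\end{lem}

\begin{proof}
The map $\partial_1$ is onto and $\pi_1(O)$ is finite, so the closed surface $O$
is a sphere or a projective plane. On either surface, only the null-homotopic
loops preserve orientation. Hence $t^*TO$ is orientable exactly when
$\pi_1(P)\to\pi_1(O)$ is trivial, which is (c). We may therefore assume (c).
Then $P/K^0$ is the universal cover $S^2$ of $O$, the projection $p:P\to S^2$ is
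a principal $K^0$-bundle, and $t^*TO=p^*TS^2$. Let $\gamma\in\pi_1(K)$ be the
clutching class of $p$, that is, the image under $\partial_2$ of a generator.
Write its class in $\pif(K)$ as $de_1$, with $e_1$ primitive and $d\geq1$, or
put $d=0$ if that class vanishes.

An oriented plane bundle is trivial if and only if its Euler class is zero. Here
that class is $p^*(2u)$, where $u$ generates $H^2(S^2;\Z)$. In the Serre exact
sequence
\[
 \Hom(\pi_1(K),\Z)=H^1(K^0;\Z)\longrightarrow H^2(S^2;\Z)
 \xrightarrow{p^*}H^2(P;\Z)
\]
the transgression sends $\varphi$ to $\pm\varphi(\gamma)u$, so $\ker p^*$ is
generated by $du$. Thus $t^*TO$ is trivial exactly when $d\in\{1,2\}$. Now (a)
says that $\gamma$ has infinite order, that is, $d\neq0$. Given this,
$F=\Z de_1$, and (b) says that $d$ divides $2$.

It remains to see that (d) holds automatically. For $g\in K\smallsetminus K^0$,
the map $h\mapsto hg^{-1}$ of $P$ is equivariant with respect to the
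automorphism $c_g$ of $K^0$. It covers the non-trivial deck transformation of
$S^2$, which has degree $-1$. Hence $(c_g)_*\gamma=-\gamma$. The group
$\pi_1(K)/\Z\gamma$ embeds in the finite group $\pi_1(P)$, so $\gamma$ spans
$\pif(K)$ rationally, and (d) follows.
\end{proof}

\noindent\emph{Remark.} Condition (c) is redundant as well. If it fails, then
$O$ is a projective plane and $K$ is connected. The pullback of $P$ to $S^2$ is
then invariant under the antipodal map, so its clutching class equals its own
negative, and (a) fails. The obstruction thus consists of (a) and (b) alone.

\section{The extension theorem}\label{sec:4}

One argument handles the three orbit dimensions. It takes place on an open
neighborhood of $M_q$, so we need not know that $M_q$ is a submanifold.

\begin{prop}\label{prop:step}
Let $q\le2$. Assume $(\mathrm H_q)$, and assume that $t^*TO_x$ is trivial over
$\G^x$ for all $x\in M_q$. Let $\varPhi$ be a multiplicative connection over an
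invariant open neighborhood $V$ of a closed invariant set $C$. Then over some
invariant open neighborhood of $C\cup M_q$ there is a multiplicative connection
that equals $\varPhi$ near $C$.
\end{prop}

\begin{proof}
We may suppose that $M_q\neq\emptyset$. Using \ref{par:basic}(ii), choose
invariant open sets with
$C\subset V_1\subset\overline{V_1}\subset V_2\subset\overline{V_2}\subset V$.
Over $V$, the groupoid acts on $TM$ by the effect $\lambda^\varPhi$ and on $A$
by $\Ad_ga=\varPhi_g(\rho a)\cdot a\cdot0_{g^{-1}}$, and $\rho$ intertwines
these representations. By averaging and partitions of unity, choose metrics on
$A$ and $TM$ that are invariant over $V_2$. Choose also a connection $\eta^0$ on
$\G$, with effect $\lambda^0$, that equals $\varPhi$ over $V_2$.

At points of $M_q$, the non-negative symmetric operator $R=\rho\rho^*$ on $TM$
has rank $q$ and image $\varLambda$. On some invariant open set $N\supset M_q$,
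therefore, its $q$ largest eigenvalues are positive and strictly exceed the
others. Their eigenspaces add up to a smooth subbundle $L\subset TN$ of rank
$q$, which equals $\varLambda$ on $M_q$. Let $\pr$ be the orthogonal projection
onto $L$, and put $r=\rho^*(R|_L)^{-1}:L\to A$, so that $\rho r=\id_L$. After
shrinking $N$, by \ref{par:basic}(i)--(ii), we may assume that $t^*L$ is trivial
over $\G^x$ for every $x\in N$.

Over $V_2\cap N$, the representation $\lambda^\varPhi$ is orthogonal and
commutes with $R$, hence with $\pr$. Proposition~\ref{prop:rep} gives a
representation $\alpha$ on $L$, over all of $N$, which equals
$\lambda^\varPhi|_L$ over $V_1\cap N$. Define a connection over $N$ by
\begin{equation}\label{eq:eta}
 \eta_g(v)=\eta^0_g(v)+r\bigl(\alpha(g)\,\pr\,v-\pr\,\lambda^0(g)v\bigr)\cdot0_g .
\end{equation}
Its effect is $\alpha\circ\pr+(1-\pr)\circ\lambda^0$. Over $M_q$, by
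\ref{par:basic}(iv), this is the direct sum of $\alpha$ and the normal
representation, so it is a representation. Over $V_1\cap N$ the second term of
\eqref{eq:eta} vanishes. Hence $\eta$ and $\varPhi|V_1$ fit together to form a
connection over $N\cup V_1$. Apply Proposition~\ref{prop:correct} to it, with
$Z=M_q\cup V_1$.
\end{proof}

\begin{thm}[{\cite[Theorem 6.2]{T15}}]\label{thm:main}
Let $\G\tto M$ be a source-proper Lie groupoid, let $U$ and $V$ be invariant
open sets with $\overline U\subset V$, and let $\varPhi$ be a multiplicative
connection over $V$. Say that $\varPhi|U$ \emph{extends across} $X\subset M$ if
it is the restriction of a multiplicative connection over an invariant open
neighborhood of $X\cup U$.
\begin{enumerate}
\item[\rm0)] $\varPhi|U$ extends across $M_0$.
\item[\rm1)] If the source fibers are connected, $\varPhi|U$ extends across
$M_0\cup M_1$.
\item[\rm2)] If the source fibers are connected and have finite fundamental
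groups, $\varPhi|U$ extends across $M_0\cup M_1\cup M_2$ if and only if
conditions {\rm(a)--(d)} of \S\ref{sec:3} hold at every $x\in M_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:step} for $q=0,1,2$ in turn, with the closed
invariant sets $C=\overline U$, $\overline U\cup M_0$ and
$\overline U\cup M_{\le1}$. Its triviality hypothesis is vacuous for $q=0$. It
holds for $q=1$ because the orbits concerned are circles. For $q=2$ it follows
from (a)--(d) by Lemma~\ref{lem:euler}.

Conversely, the effect of a multiplicative connection over an invariant
neighborhood of $x\in M_2$ gives isomorphisms $T_xO_x\to T_{tg}O_x$ for
$g\in\G^x$. These trivialize $t^*TO_x$, and Lemma~\ref{lem:euler} yields
(a)--(d).
\end{proof}

\subsection*{Homotopies}

The two remaining results of \cite[\S6]{T15} on multiplicative connections can
be proved by the same means.

\begin{thm}[{\cite[6.4, 6.5]{T15}}]
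Let $\G\tto M$ be source proper, with connected source fibers and $M=M_{\le2}$.
Assume one of the following:
\begin{enumerate}
\item[\rm(A)] The source fibers have finite fundamental groups and
{\rm(a)--(d)} hold on $M_2$.
\item[\rm(B)] $M/\G$ is connected and $M_{\le1}\neq\emptyset$.
\end{enumerate}
Let $\varPhi_0,\varPhi_1$ be smooth families of multiplicative connections on
$\G$, parametrized by a manifold $Y$, which agree near a closed set
$D\subset Y$. Then they are smoothly homotopic through such families, relative
to $D$. In case {\rm(A)}, multiplicative connections exist.
\end{thm}

\begin{proof}
Existence is Theorem~\ref{thm:main} with $U=V=\emptyset$. For the homotopy,
consider $\G'=\G\times\R\times Y$ over $M'=M\times\R\times Y$. A family of
multiplicative connections on $\G$ parametrized by $(\tau,y)\in\R\times Y$
defines one on $\G'$, and any multiplicative connection on $\G'$ restricts to
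such a family. Take $\varPhi_0$ for $\tau<\frac13$, $\varPhi_1$ for
$\tau>\frac23$, and their common value for $y$ near $D$. This gives a
multiplicative connection $\varPhi$ near the closed invariant set
\[
 C=\{(x,\tau,y):\tau\notin(0,1)\text{ or }y\in D\}.
\]
We must find a global one that equals it near $C$. In case (A), apply
Proposition~\ref{prop:step} three times. In case (B), two applications extend
$\varPhi$ to a neighborhood of $C\cup M'_{\le1}$, and it remains to cross the
open set $M'_2$.

Call two multiplicative connections, with effects $\lambda$ and $\lambda'$,
\emph{concordant} at a point $x$ of a two-dimensional orbit if
$g\mapsto\lambda(g)^{-1}\lambda'(g)$ is null-homotopic as a map from the source
fiber at $x$ to $\GL(\varLambda_x)$. By \ref{par:basic}(i), both this condition
and its negation are open.

Concordance always holds near a point $z$ whose orbit has dimension at most one.
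Indeed, on the source fiber at $z$ the two effects agree modulo $\varLambda$,
and on $\varLambda_z$ they differ by a positive factor because that fiber is
connected. All convex combinations of $\lambda$ and $\lambda'$ are thus
invertible on that fiber, hence on nearby ones. They preserve $\varLambda$, so
they supply the null-homotopy. For two global multiplicative connections on
$\G$, the points where concordance fails therefore form an open and closed
subset of $M$ that misses $M_{\le1}$. Under (B) the manifold $M$ is connected,
so this subset is empty.

Let $\varPsi$ be the global multiplicative connection on $\G'$ defined by
$\varPhi_0$. By the preceding paragraph, after shrinking the domain of $\varPhi$
around $C\cup M'_{\le1}$, we may assume that $\varPhi$ and $\varPsi$ are
concordant at every point of $M'_2$ in that domain.

Now repeat the proof of Proposition~\ref{prop:step} with $q=2$, $N=M'_2$ and
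$L=\varLambda$. Finiteness of $\pi_1$ entered only in
Proposition~\ref{prop:rep}, to provide logarithms, and we obtain them as
follows. The orthogonal factor in the polar decomposition of the effect of
$\varPsi$ on $L$ is a smooth global section $\mu$ of $\mathscr A$. Replace each
$\mathscr A_x$ by the set of framings homotopic to $\mu_x$. The ratio of two
such framings is null-homotopic, so it has a logarithm. These sets are preserved
by the action, since $k\mapsto k\mu_{sk}$ is a continuous family on the
connected fiber $\G'_x$ that passes through $\mu_x$. By concordance they contain
the framings defined by $\varPhi$. The proof of Proposition~\ref{prop:rep} now
goes through, with $\mu$ providing the local sections.
\end{proof}

\end{document}
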